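\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wa}{\widehat{\alpha}}
\newcommand{\wb}{\widehat{\beta}}
\newcommand{\wg}{\widehat{\gamma}}
\newcommand{\rt}[1]{\overrightarrow{#1}}
\newcommand{\lt}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
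\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Two dualities for graded families]{Elementary proofs of two dualities\\ for graded families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DiPasquale, Nguy\~{\^e}n and Seceleanu proved two duality theorems for asymptotic invariants of ideals. One relates the initial degrees of a differentially closed filtration to its inverse systems. The other relates the regularity of the symbolic powers of a set of points to jet separation and to the multipoint Seshadri constant.

We give short proofs of both, in any characteristic. The first reduces to an identity between monomials and a lemma on limits. For the second, we replace the blowup, the ampleness criterion and the vanishing theorem by a division inequality for polynomials, Noetherian induction and a comparison of Hilbert functions.
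\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Jacobi is said to have advised that ``one must always invert'' \cite{VV16}. In polynomial interpolation, one may fix an order of vanishing and ask what degree is needed, or fix a degree and ask what order can be reached. Numerically, the change of question replaces a sequence $\gamma=\{\gamma_n\}$ by one of its transforms
\[
\rt{\gamma}_s=\sup\{n\mid\gamma_n\le s\},\qquad
\lt{\gamma}_s=\inf\{n\mid\gamma_n\ge s\},
\]
and it replaces the growth factor $\wg=\lim\gamma_n/n$ by its reciprocal. Building on work of Johnson \cite{Joh11}, DiPasquale, Nguy\~{\^e}n and Seceleanu \cite{DNS} found two settings in which a sequence and its transform both have algebraic meaning. Our purpose is to simplify the proofs of the two resulting theorems, which are the ones stated in the introduction of \cite{DNS}. Throughout, $\kk$ is an arbitrary field and $R=\kk[x_0,\ldots,x_N]$.

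The first setting is Macaulay's theory of inverse systems. Emsalem and Iarrobino \cite{EI95} observed that graded pieces of the inverse systems of symbolic powers fit together into ideals of the divided power algebra $\cD$ dual to $R$. In \cite{DNS} this is extended to all filtrations that are closed under differentiation.

\begin{thmA}[Theorems \ref{thm:ideal} and \ref{thm:inverse}]
Let $\cI=\{I_n\}_{n\ge1}$ be a differentially closed graded filtration of nonzero proper homogeneous ideals of $R$. For every $s\ge1$ the space
\[
\cL^s(\cI)=\bigoplus_{d\ge s+1}\big((I_{d-s})_d\big)^\perp
\]
is an ideal of $\cD$. The initial degrees $\alpha_n=\alpha(I_n)$ form a subadditive sequence, the top degrees $\beta_s=\sup\{d\mid(\cD/\cL^s(\cI))_d\ne0\}$ form a superadditive sequence, and
\[
\wb=\frac{\wa}{\wa-1},\qquad \wa=\frac{\wb}{\wb-1},
\]
where $\wa=1$ corresponds to $\wb=\infty$.
\end{thmA}

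The proof in \cite[Theorems 4.9 and 4.20]{DNS} uses a higher order product rule for contraction, established in an appendix, and the duality theory of nondecreasing sequences. We keep its outline and shorten both steps. Only the equal-degree case of the product rule is needed, and that case can be checked in one line. Reciprocity of growth factors needs only the existence of the limit. As a result we assume nothing about $\{\alpha_n-n\}$, which in \cite[Theorem 4.20]{DNS} is required to be unbounded and nondecreasing. The latter condition can fail in positive characteristic; see Example \ref{ex:charp}.

The second setting is interpolation at points, and here the simplification is more substantial. Write $s(X,d)$ for the largest order of jets that forms of degree $d$ separate at a finite set $X$, and $\varepsilon(X)$ for its multipoint Seshadri constant (Definition \ref{def:seshadri}).

\begin{thmB}[Proposition \ref{prop:jets} and Theorem \ref{thm:seshadri}]
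Let $X\subset\PP^N(\kk)$ be a finite set of at least two points, with defining ideal $I$. The sequences $s_d=s(X,d-1)$ and $r_k=\reg(I^{(k+1)})$ satisfy $s=\rt{r}$ and $r=\lt{s}$, and
\[
\varepsilon(X)=\lim_{d\to\infty}\frac{s_d}{d}
=\left(\lim_{n\to\infty}\frac{\reg(I^{(n)})}{n}\right)^{-1}.
\]
\end{thmB}

The description of Seshadri constants by jets is due to Demailly \cite[\S6]{Dem92}; see also \cite[Theorem 5.1.17]{Laz04}, and \cite{FM21,Mur24} for singular points and arbitrary fields. The relation with regularity is due to Cutkosky, Ein and Lazarsfeld \cite{CEL01}. The difficult direction is to deduce, from a bound on the multiplicities of curves, that jets can be interpolated in low degree. The algebraic proofs known to us, including \cite[\S5]{DNS}, do this in three steps. They pass to the blowup of $X$, show that a divisor there is ample by a numerical criterion which rests on the Nakai--Moishezon theorem, and apply the vanishing theorem of Serre or Fujita.

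Our proof stays in the polynomial ring and uses none of these results. Let $\sigma$ and $\rho$ be the lower and upper limits of $\reg(I^{(n)})/n$. Let $\mu_k$ be the supremum of $\sum_{p\in X}\mult_pV/\deg V$ over subvarieties $V$ of dimension $k$, so that $\mu_0=1$ and $\mu_1=1/\varepsilon(X)$. Cutting by a hypersurface gives $\mu_k\le\sigma\mu_{k-1}$. Noetherian induction gives $\mu_k\ge\rho^k$ for some $k\ge1$. For this $k$,
\[
\rho^k\le\mu_k\le\sigma^{k-1}\mu_1\le\sigma^k\le\rho^k,
\]
which proves at once that the limit exists and that it equals $1/\varepsilon(X)$. Besides basic dimension theory, the two inequalities use only the existence of Hilbert polynomials and the associativity formula for multiplicities.

The ingredients have classical sources. For curves, the cutting argument is the usual proof of the easy direction, as in \cite[Theorem 5.7]{DNS}. Our division inequality is a form of Castelnuovo's residual argument, familiar from the m\'ethode d'Horace \cite{Hir85}. The plan of reducing to an integral subvariety, counting sections on it and cutting down to a curve comes from the proofs of the theorems of Nakai--Moishezon and Kleiman; see \cite{Kle66} and \cite[\S\S1.2, 1.4]{Laz04}. Our contribution is to apply this plan to the interpolation degree itself, for which no step requires cohomology.

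Section \ref{s:sequences} treats sequences, and Sections \ref{s:inverse} and \ref{s:seshadri} prove Theorems A and B. Section \ref{s:closing} contains some consequences of the proof and a question. No result of \cite{DNS} is assumed.

\section{Dual sequences and their growth factors}\label{s:sequences}

In this section we prove the numerical facts behind both theorems. Sequences are indexed by $n\ge1$, or by $n\ge0$ when a term of index $0$ is specified. The transforms $\rt{\gamma}_s$ and $\lt{\gamma}_s$ are defined for every real $s\ge0$ and are nondecreasing in $s$. Our conventions are $\sup\emptyset=-\infty$, $\inf\emptyset=\infty$, $1/0=\infty$ and $1/\infty=0$.

A sequence is \textbf{subadditive} if $\gamma_{m+n}\le\gamma_m+\gamma_n$ for all $m,n$, and \textbf{superadditive} if the opposite inequalities hold. By Fekete's lemma \cite{Fek23}, the limit $\wg$ then exists and equals $\inf_{n\ge1}\gamma_n/n$ or $\sup_{n\ge1}\gamma_n/n$, respectively. Parts (2) and (3) below go back to \cite{Joh11}.

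\begin{lem}\label{lem:seq}
Let $\gamma$ be a sequence of nonnegative real numbers.
\begin{enumerate}
\item If $\wg$ exists in $[0,\infty]$, then $\rt{\gamma}_s/s$ and $\lt{\gamma}_s/s$ tend to $1/\wg$ as $s\to\infty$.
\item If $\gamma$ is subadditive, then $\rt{\gamma}$ is superadditive where it is not $-\infty$. If $\gamma$ is superadditive, then $\lt{\gamma}$ is subadditive.
\item If $\gamma$ is a nondecreasing sequence of integers, then $\gamma_n=\inf\{s\in\Z_{\ge0}\mid\rt{\gamma}_s\ge n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both transforms are nonnegative for large $s$. If $0<t<1/\wg$, there are constants $0<c<1/t$ and $C$ with $\gamma_n\le cn+C$ for all $n$. For large $s$ we then have $\gamma_n<s$ whenever $n\le ts$, so both transforms are at least $ts-1$. If $t>1/\wg$, then $\gamma_n>n/t$ for large $n$. For large $s$ we then have $\gamma_n>s$ whenever $n\ge ts$, so both transforms are at most $ts+1$.

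(2) In the subadditive case, $\gamma_m\le s$ and $\gamma_n\le t$ imply $\gamma_{m+n}\le s+t$. In the superadditive case, reverse the three inequalities.

(3) By monotonicity, $\rt{\gamma}_s\ge n$ if and only if $\gamma_n\le s$.
\end{proof}

The relative duality of \cite[Theorem 2.5]{DNS} follows by substitution. We record it, although it is not needed later.

\begin{cor}
Let $a$ be a subadditive and $b$ a superadditive sequence of positive reals. Put $u_n=\rt{a}_{b_n}$ and $v_n=\lt{b}_{a_n}$, and assume these are finite. Then $u$ is superadditive with $\widehat u=\widehat b/\widehat a$, and $v$ is subadditive with $\widehat v=\widehat a/\widehat b$.
\end{cor}

\begin{proof}
The additivity claims follow from Lemma \ref{lem:seq}(2), since the transforms are nondecreasing. We have $\widehat a<\infty$ and $\widehat b>0$, so Lemma \ref{lem:seq}(1) gives $u_n/n=(u_n/b_n)(b_n/n)\to\widehat b/\widehat a$. The same argument applies to $v$ if $\widehat a>0$. If $\widehat a=0$, use $v_n\le\lceil a_n/b_1\rceil$.
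\end{proof}

\section{Inverse systems and differential operators}\label{s:inverse}

In this section we prove Theorem A.

\subsection{Multiplication is dual to differentiation}
Let $\cD=\bigoplus_{d\ge0}\operatorname{Hom}_\kk(R_d,\kk)$, and let $\{Y^{[\ba]}\}$ be the basis dual to the monomials $\{x^\ba\}$, where $\ba\in\Z_{\ge0}^{N+1}$. We write $\langle F,g\rangle$ for the pairing of $F\in R$ with $g\in\cD$, and $W^\perp\subseteq\cD_d$ for the annihilator of a subspace $W\subseteq R_d$. The divided power multiplication on $\cD$ and the Hasse derivatives $D_\ba$ on $R$ are defined by
\[
Y^{[\ba]}Y^{[\bb]}=\binom{\ba+\bb}{\ba}Y^{[\ba+\bb]},\qquad
D_\ba(x^\bc)=\binom{\bc}{\ba}x^{\bc-\ba},
\]
where $\binom{\bc}{\ba}=\prod_i\binom{c_i}{a_i}$ is zero unless $\bc\ge\ba$. They are related by
\begin{equation}\label{eq:adjoint}
\langle F,Y^{[\ba]}g\rangle=\langle D_\ba F,g\rangle .
\end{equation}
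Indeed, for $F=x^\bc$ and $g=Y^{[\bb]}$ both sides equal $\binom{\bc}{\ba}$ if $\bc=\ba+\bb$, and both vanish otherwise. This is the classical fact that the multiplication of $\cD$ is the transpose of $F(x)\mapsto F(x+y)$; see \cite[Appendix A2.4]{Eis95}. In characteristic zero, $y^\ba\mapsto\ba!\,Y^{[\ba]}$ identifies $\cD$ with a polynomial ring on which $R$ acts by differentiation, so our results apply to that ring as well.

\begin{defn}[{\cite[Definitions 4.1 and 4.7]{DNS}}]
Let $\cI=\{I_n\}_{n\ge1}$ be a family of homogeneous ideals of $R$, and put $I_n=R$ for $n\le0$. The family is \textbf{graded} if $I_mI_n\subseteq I_{m+n}$ for all $m,n\ge1$, a \textbf{filtration} if it is descending, and \textbf{differentially closed} if $D_\ba(I_n)\subseteq I_{n-|\ba|}$ for all $n$ and $\ba$. For $s\in\Z$ set
\[
\cL^s(\cI)=\bigoplus_{d\ge0}\big((I_{d-s})_d\big)^\perp .
\]
\end{defn}

The summands with $d\le s$ vanish, so this is the space in Theorem A. The same closure condition defines the differential Rees algebras used in resolution of singularities \cite{Vil07}.

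\begin{thm}\label{thm:ideal}
A family $\cI$ of homogeneous ideals is differentially closed if and only if $\cL^s(\cI)$ is an ideal of $\cD$ for every $s\in\Z$.
\end{thm}

\begin{proof}
Fix $s$ and put $W_d=(I_{d-s})_d$. By \eqref{eq:adjoint} and $W_d^{\perp\perp}=W_d$,
\[
Y^{[\ba]}\,W_d^\perp\subseteq W_{d+|\ba|}^\perp
\quad\Longleftrightarrow\quad
D_\ba(W_{d+|\ba|})\subseteq W_d .
\]
The conditions on the left, for all $\ba$ and $d\ge0$, say that $\cL^s(\cI)$ is an ideal. As $s$ also varies, those on the right are the graded pieces of the inclusions $D_\ba(I_n)\subseteq I_{n-|\ba|}$.
\end{proof}

\begin{rem}
For the converse direction it is not enough to take $s\ge1$. Let $N\ge1$ and $I_n=(x_0,\ldots,x_N)^{2\lceil n/2\rceil}$. Then $\cL^s(\cI)=0$ for all $s\ge1$, but $x_0x_1\in I_2$ has the derivative $x_1\notin I_1$.
\end{rem}

\subsection{Initial degrees and top degrees}
We now compare the two sequences attached to $\cI$. Here $\alpha(J)$ is the least degree of a nonzero form in $J$.

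\begin{thm}\label{thm:inverse}
Let $\cI$ be a differentially closed graded family of nonzero proper homogeneous ideals. For integers $n,s\ge0$ put
\[
\alpha_n=\alpha(I_n),\qquad\gamma_n=\alpha_n-n,\qquad
\beta_s=\sup\{d\mid(\cD/\cL^s(\cI))_d\ne0\}.
\]
\begin{enumerate}
\item We have $\beta_s-s=\rt{\gamma}_s$. If $\gamma$ is nondecreasing, then $\gamma_n=\inf\{s\mid\beta_s-s\ge n\}$.
\item The sequence $\alpha$ is subadditive and the sequence $\beta$ is superadditive.
\item We have $1\le\wa<\infty$ and $\wb-1=1/(\wa-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
First, $\gamma_n\ge0$. Otherwise $I_n$ contains a nonzero form $F$ of degree $d<n$. If $x^\ba$ occurs in $F$, then $D_\ba F$ is a nonzero constant in the proper ideal $I_{n-d}$, which is impossible. Next, $\alpha$ is subadditive because $I_mI_n\subseteq I_{m+n}$ and $R$ is a domain. Hence $\gamma$ is subadditive, and $\wg=\wa-1$ exists in $[0,\infty)$.

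The space $(\cD/\cL^s(\cI))_{s+n}$ is dual to $(I_n)_{s+n}$. For $n\ge0$ it is therefore nonzero exactly when $\gamma_n\le s$, and this holds for $n=0$. Thus $\beta_s=s+\rt{\gamma}_s$. The remaining claims are the three parts of Lemma \ref{lem:seq}.
\end{proof}

Rearranging (3) completes the proof of Theorem A. The argument allows $\beta_s=\infty$. By (1), all $\beta_s$ are finite precisely when $\gamma_n\to\infty$, as happens if $\wa>1$ or if $\gamma$ is nondecreasing and unbounded.

\begin{ex}\label{ex:charp}
Suppose $\kk$ has characteristic $p>0$, and consider the graded filtration $I_n=(f^{p\lceil n/p\rceil})$ for a nonzero quadratic form $f$. The derivative $D_\ba F$ is the coefficient of $y^\ba$ in $F(x+y)$, and $f(x+y)^p-f(x)^p$ has order at least $p$ in $y$. So $D_\ba$ maps $(f^{pm})$ into $(f^{p(m-\lfloor|\ba|/p\rfloor)})$ when $|\ba|<pm$, and the filtration is differentially closed. The sequence $\gamma_n=2p\lceil n/p\rceil-n$ is unbounded, but $\gamma_2<\gamma_1$. Theorem \ref{thm:inverse} gives $\wa=\wb=2$.
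\end{ex}

\section{Interpolation degrees and the Seshadri constant}\label{s:seshadri}

In this section we prove Theorem B. Let $X\subset\PP^N(\kk)$ be a finite set of at least two points and let $I$ be its ideal, so that $I^{(n)}=\bigcap_{p\in X}I(p)^n$.

\begin{defn}\label{def:seshadri}
The \textbf{Seshadri constant} of $X$ is
\[
\varepsilon(X)=\inf_C\frac{\deg C}{\sum_{p\in X}\mult_pC},
\]
where $C$ ranges over the integral curves that meet $X$. For $d\ge0$, the \textbf{jet separation index} $s(X,d)$ is the supremum of the integers $k\ge1$ for which the natural map
\begin{equation}\label{eq:jets}
R_d\longrightarrow\bigoplus_{p\in X}\big(R/I(p)^{k+1}\big)_d
\end{equation}
is surjective.
\end{defn}

\subsection{Jets, regularity and interpolation}
Choose coordinates so that $x_0$ vanishes at no point of $X$. If $\kk$ is finite this may require a finite extension, which changes none of our invariants. For $\varepsilon(X)$, the reason is that an integral curve splits into Galois conjugate curves, each with the same ratio as the original, and every integral curve over the extension arises in this way.

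Setting $x_0=1$ identifies $R_d$ with the space $A_{\le d}$ of polynomials of degree at most $d$ in $A=\kk[x_1,\ldots,x_N]$. Let $\fm_p\subset A$ be the maximal ideal of $p$ and put $\fa=\bigcap_{p\in X}\fm_p$. Then $A/\fa^n=\prod_{p\in X}A/\fm_p^n$ is finite dimensional.

\begin{defn}
For an ideal $J\subseteq A$ and $n\ge0$, the \textbf{interpolation degree} and its upper growth factor are
\[
\delta_n(J)=\min\{d\ge0\mid A=A_{\le d}+\fa^n+J\},\qquad
\rho(J)=\limsup_{n\to\infty}\frac{\delta_n(J)}{n}.
\]
For the zero ideal we write $\delta_n$ and $\rho$, and we put $\sigma=\liminf\delta_n/n$.
\end{defn}

The sequence $\delta_n$ is nondecreasing, and $\rho(J)\le\rho$ for all $J$. Interpolation at a single point already requires $\delta_n\ge n-1$, so $1\le\sigma\le\rho\le\infty$.

We use three standard properties of regularity \cite[\S20.5]{Eis95}. For a nonzero proper homogeneous ideal $H$ one has $\reg(H)=\reg(R/H)+1$. Regularity is unchanged modulo a linear nonzerodivisor. The regularity of a module of finite length is its top degree.

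\begin{prop}\label{prop:jets}
We have $\reg(I^{(n)})=\delta_n+1$ for $n\ge1$. The sequences $s_d=s(X,d-1)$ and $r_k=\reg(I^{(k+1)})$ satisfy $s=\rt{r}$ and $r=\lt{s}$.
\end{prop}

\begin{proof}
The space $(R/I^{(n)})_d$ is identified with the image of $A_{\le d}$ in $A/\fa^n$. Its dimension therefore increases for the last time at $d=\delta_n$. Since $x_0$ is a nonzerodivisor on $R/I^{(n)}$, the top degree of $R/(I^{(n)}+(x_0))$ is $\delta_n$. This proves the first claim.

For $d\ge k$, the map \eqref{eq:jets} is the map $A_{\le d}\to A/\fa^{k+1}$. For $d<k$ it is not surjective, because its target is a sum of at least two copies of $R_d$. As $\delta_{k+1}\ge k$, it is surjective exactly when $d\ge\delta_{k+1}=r_k-1$. Hence $s=\rt{r}$, and Lemma \ref{lem:seq}(3) gives $r=\lt{s}$.
\end{proof}

It remains to show that $\sigma=\rho=1/\varepsilon(X)$.

\subsection{Cutting by a hypersurface}
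We recall the facts about multiplicities that we need; see \cite[\S13 and Theorem 14.7]{Mat89}. Let $J\subset A$ be a proper ideal of dimension $k$, meaning $\dim A/J=k$. The functions
\[
h_J(t)=\dim_\kk A_{\le t}/(J\cap A_{\le t}),\qquad
\ell_J(t)=\dim_\kk A/(J+\fa^t)
\]
agree for large $t$ with polynomials of degree at most $k$. Denote their coefficients of $t^k/k!$ by $e(J)$ and $e_X(J)$, respectively; then $e(J)>0$. If $J$ is prime and $V\subseteq\PP^N$ is the closure of the variety it defines, then $e(J)=\deg V$ and $e_X(J)=\sum_{p\in X}\mult_pV$. In general, the associativity formula states that
\begin{equation}\label{eq:assoc}
e(J)=\sum_Q\lambda_Q\,e(Q),\qquad e_X(J)=\sum_Q\lambda_Q\,e_X(Q),
\end{equation}
where $Q$ ranges over the primes of dimension $k$ containing $J$, and $\lambda_Q$ is the length of $(A/J)_Q$.

For $0\le k\le N$ put
\[
\mu_k=\sup\left\{\frac{e_X(P)}{e(P)}\;\middle|\;P\subset A\text{ is prime of dimension }k\right\}.
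\]
Then $\mu_0=1$. Also $\mu_1=1/\varepsilon(X)$, since no curve that meets $X$ lies in the hyperplane $x_0=0$. By \eqref{eq:assoc}, every ideal $J$ of dimension $k$ satisfies $e_X(J)\le\mu_k\,e(J)$.

\begin{prop}\label{prop:cut}
For $1\le k\le N$ and $n\ge1$ we have $n\mu_k\le\delta_{n+1}\mu_{k-1}$. In particular, every $\mu_k$ is finite and $\mu_k\le\sigma\mu_{k-1}$.
\end{prop}

\begin{proof}
Let $P$ be a prime of dimension $k$ with $e_X(P)>0$. The image of $\fa$ in the domain $A/P$ is nonzero and proper, so its powers are distinct by Nakayama's lemma. Choose $f\in\fa^n$ outside $\fa^{n+1}+P$. After changing $f$ by an element of $\fa^{n+1}$, we may assume that $d=\deg f$ is at most $\delta_{n+1}$.

The ideal $J=P+(f)$ is proper, as it lies in $P+\fa$. By the principal ideal theorem it has dimension $k-1$. For large $t$,
\[
h_J(t)\le h_P(t)-h_P(t-d),\qquad \ell_J(t)\ge\ell_P(t)-\ell_P(t-n).
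\]
The first inequality holds because $fA_{\le t-d}\subseteq J\cap A_{\le t}$ and multiplication by $f$ is injective modulo $P$. The second holds because $A/(J+\fa^t)$ is the cokernel of the map $A/(P+\fa^{t-n})\to A/(P+\fa^t)$ given by multiplication by $f$. Comparing coefficients of $t^{k-1}$ gives
\[
n\,e_X(P)\le e_X(J)\le\mu_{k-1}\,e(J)\le\mu_{k-1}\,\delta_{n+1}\,e(P).\qedhere
\]
\end{proof}

\subsection{An extremal subvariety}
For the opposite bound we need a subvariety with large multiplicity along $X$. We obtain it from the following division inequality.

\begin{lem}\label{lem:divide}
Let $J\subseteq A$ be an ideal, let $0\le m\le n$, and let $0\ne f\in\fa^m+J$. Then
\[
\delta_n(J)\le\max\big\{\delta_n(J+(f)),\ \deg f+\delta_{n-m}(J:f)\big\}.
\]
\end{lem}

\begin{proof}
Given $g\in A$, write $g\equiv u+fv$ modulo $\fa^n+J$, with $\deg u\le\delta_n(J+(f))$. Then write $v\equiv w$ modulo $\fa^{n-m}+(J:f)$, with $\deg w\le\delta_{n-m}(J:f)$. Since $f(v-w)\in\fa^n+J$, we have $g\equiv u+fw$ modulo $\fa^n+J$.
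\end{proof}

\begin{prop}\label{prop:extremal}
There is an integer $k$ with $1\le k\le N$ and $\mu_k\ge\rho^k$.
\end{prop}

\begin{proof}
Since $A$ is Noetherian, we may choose an ideal $P$ that is maximal subject to $\rho(P)=\rho$. The vector space $A/P$ is infinite dimensional, for otherwise $\delta_n(P)$ would be bounded.

Let $f\notin P$, so that $\rho(P+(f))<\rho$. Lemma \ref{lem:divide} with $m=0$ gives
\[
\rho\le\max\{\rho(P+(f)),\ \rho(P:f)\}.
\]
Hence $\rho(P:f)=\rho$, and $P:f=P$ by maximality. So $P$ is prime, of some dimension $k\ge1$.

We claim that for $m\ge1$,
\begin{equation}\label{eq:claim}
f\in(\fa^m+P)\setminus P\quad\Longrightarrow\quad\deg f\ge\rho m .
\end{equation}
If this fails for some $f$, choose $c<\rho$ larger than both $\deg f/m$ and $\rho(P+(f))$. Choose $C$ so that $\delta_n(P+(f))\le cn+C$ for all $n$, and $\delta_n(P)\le C$ for $n<m$. As $P:f=P$, Lemma \ref{lem:divide} gives
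\[
\delta_n(P)\le\max\{cn+C,\ cm+\delta_{n-m}(P)\}\qquad\text{for }n\ge m.
\]
By induction $\delta_n(P)\le cn+C$ for all $n$. This contradicts $\rho(P)=\rho$ and proves the claim.

Now let $0<t<\rho$. By \eqref{eq:claim}, the kernel of $A_{\le\lfloor tm\rfloor}\to A/(P+\fa^m)$ lies in $P$, so $h_P(\lfloor tm\rfloor)\le\ell_P(m)$. Dividing by $m^k/k!$ and letting $m\to\infty$ gives $t^ke(P)\le e_X(P)$. Since $t<\rho$ was arbitrary, $\rho^k\le e_X(P)/e(P)\le\mu_k$.
\end{proof}

We can now finish the proof of Theorem B.

\begin{thm}\label{thm:seshadri}
The following limits exist and have the stated values:
\[
\lim_{n\to\infty}\frac{\reg(I^{(n)})}{n}=\frac1{\varepsilon(X)},\qquad
\lim_{d\to\infty}\frac{s_d}{d}=\varepsilon(X).
\]
\end{thm}

\begin{proof}
Take $k$ as in Proposition \ref{prop:extremal}. Since $\mu_k$ is finite, so is $\rho$. Proposition \ref{prop:cut} and $\mu_0=1$ give
\[
\rho^k\le\mu_k\le\sigma^{k-1}\mu_1\le\sigma^k\le\rho^k .
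\]
Equality holds throughout, so $\sigma=\rho=\mu_1=1/\varepsilon(X)$. As $\reg(I^{(n)})=\delta_n+1$, this is the first limit. It also gives $\widehat r=1/\varepsilon(X)$, and the second limit follows from $s=\rt{r}$ and Lemma \ref{lem:seq}(1).
\end{proof}

\section{Closing comments and a question}\label{s:closing}

The final chain of equalities shows that the prime $P$ of Proposition \ref{prop:extremal} defines a subvariety $V$ of positive dimension with
\[
\varepsilon(X)=\left(\frac{\deg V}{\sum_{p\in X}\mult_pV}\right)^{1/\dim V}.
\]
The existence of such a subvariety is known. It is usually deduced from the Nakai--Moishezon criterion for real divisors, due to Campana and Peternell; see \cite{Ste98} and \cite[Proposition 5.1.9]{Laz04} for the case of one point.

The proof of Theorem B did not use the subadditivity of $\{r_k\}$, which is how \cite{DNS} obtain the existence of the limits. Their argument for this property \cite[Lemma 3.12]{DNS} is short in the case of points. The number $\reg(I^{(n)})$ is the least $d$ with $(x_0,\ldots,x_N)^d\subseteq I^{(n)}+(x_0)$, and multiplying two such inclusions gives $r_{j+k}\le r_{j+k+1}\le r_j+r_k$. By Lemma \ref{lem:seq}(2), the sequence $\{s_d\}_{d\ge r_1}$ is then superadditive. Theorem 5.5 of \cite{DNS} also makes assertions about ideals other than ideals of points. These are not part of Theorem B, and we do not address them.

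Our argument relies on the finite dimensionality of $A/\fa^n$. The theorem of \cite{CEL01} has no such restriction: it computes the asymptotic regularity of the powers of any ideal sheaf on $\PP^N$ as a nef threshold.

\begin{question}
Can the interpolation degree be replaced by an invariant that gives a similarly elementary proof for ideal sheaves of subschemes of positive dimension?
\end{question}

\begin{thebibliography}{Dem92}

\bibitem[CEL01]{CEL01}
S.~D. Cutkosky, L.~Ein, and R.~Lazarsfeld.
Positivity and complexity of ideal sheaves.
\emph{Math. Ann.}, 321:213--234, 2001.

\bibitem[Dem92]{Dem92}
J.-P. Demailly.
Singular Hermitian metrics on positive line bundles.
In \emph{Complex algebraic varieties (Bayreuth, 1990)}, Lecture Notes in Math. 1507, pages 87--104. Springer, 1992.

\bibitem[DNS22]{DNS}
M.~DiPasquale, T.~T. Nguy\~{\^e}n, and A.~Seceleanu.
Duality for asymptotic invariants of graded families.
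arXiv:2208.11110, 2022. Statement numbers refer to the version of August 2022.

\bibitem[EI95]{EI95}
J.~Emsalem and A.~Iarrobino.
Inverse system of a symbolic power, I.
\emph{J. Algebra}, 174:1080--1090, 1995.

\bibitem[Eis95]{Eis95}
D.~Eisenbud.
\emph{Commutative algebra with a view toward algebraic geometry}.
Graduate Texts in Mathematics 150. Springer, 1995.

\bibitem[Fek23]{Fek23}
M.~Fekete.
\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten.
\emph{Math. Z.}, 17:228--249, 1923.

\bibitem[FM19]{FM21}
M.~Fulger and T.~Murayama.
Seshadri constants for vector bundles.
arXiv:1903.00610, 2019.

\bibitem[Hir85]{Hir85}
A.~Hirschowitz.
La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables.
\emph{Manuscripta Math.}, 50:337--388, 1985.

\bibitem[Joh11]{Joh11}
K.~Johnson.
Super-additive sequences and algebras of polynomials.
\emph{Proc. Amer. Math. Soc.}, 139:3431--3443, 2011.

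\bibitem[Kle66]{Kle66}
S.~L. Kleiman.
Toward a numerical theory of ampleness.
\emph{Ann. of Math. (2)}, 84:293--344, 1966.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld.
\emph{Positivity in algebraic geometry I}.
Springer, 2004.

\bibitem[Mat89]{Mat89}
H.~Matsumura.
\emph{Commutative ring theory}.
Cambridge University Press, 1989.

\bibitem[Mur24]{Mur24}
T.~Murayama.
Moving Seshadri constants and effective Fujita-type conjectures.
arXiv:2408.06530, 2024.

\bibitem[Ste98]{Ste98}
A.~Steffens.
Remarks on Seshadri constants.
\emph{Math. Z.}, 227:505--510, 1998.

\bibitem[Vil06]{Vil07}
O.~Villamayor.
Hypersurface singularities in positive characteristic.
arXiv:math/0606796, 2006.

\bibitem[VV16]{VV16}
E.~B. Van Vleck.
Current tendencies of mathematical research.
\emph{Bull. Amer. Math. Soc.}, 23:1--13, 1916.

\end{thebibliography}

\end{document}
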